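\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\EH}{\mathcal H}
\newcommand{\tp}{\mathfrak t^+}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[CSC Sasaki metrics with three or more summands]{Constant Scalar Curvature Sasaki Metrics on Sphere Bundles with Three or More Summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer, Huang, Legendre and T{\o}nnesen-Friedman found a constant scalar curvature (CSC) Sasaki metric over every polarized admissible projective bundle with two summands whose base is a local product of nonnegative CSC K\"ahler manifolds. We determine what becomes of this theorem for more summands. For three line bundles over a scalar-flat local product, and for any three ample line bundles on an abelian variety, we prove that the fibrewise Sasaki--Reeb cone contains exactly one CSC ray. The result extends to bases of nonpositive scalar curvature when the total transverse scalar curvature is nonnegative. Conversely, we construct sphere bundles with no CSC ray in the whole Sasaki--Reeb cone. They occur with three summands of any ranks over positive K\"ahler--Einstein bases, and with three summands of any ranks other than $(1,1,1)$ over Ricci-flat bases.
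\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
On a Sasaki manifold the Futaki obstruction can always be removed by moving the Reeb field, because the Einstein--Hilbert functional attains its minimum on the Sasaki--Reeb cone \cite{BHLT17,BHL18}. A basic problem is to decide when a Reeb field found in this way carries a metric of constant scalar curvature (CSC). It does for toric Gorenstein cones \cite{FOW09}. Outside the Gorenstein case, Boyer, Huang, Legendre and T{\o}nnesen-Friedman \cite{BHLT23} proved that it does over the admissible bundles $\mathbb P(E_0\oplus E_\infty)\to N$ of \cite{ACGT08}, provided $N$ is a local product of nonnegative CSC K\"ahler manifolds.

With two summands the equation is an explicitly solvable ODE. With $k+1$ summands it is a fourth order nonlinear PDE on a $k$-simplex. The model case is the unit sphere bundle
$$M=S(L_0^*\oplus\dots\oplus L_k^*)\longrightarrow N$$
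of ample line bundles $L_i$, which is Yamazaki's fiber join \cite{Yam99}. Rotation of the summands gives a Sasaki--Reeb cone $\tp\cong\mathbb R_{>0}^{k+1}$. It is the whole Sasaki--Reeb cone if $c_1(N)=0$ or if $\mathrm{Aut}(N)$ is finite.

Our first result is an existence and uniqueness theorem for $k=2$. It imposes no smallness or symmetry condition on the bundles. The \emph{admissible data} of Definition \ref{def:adm} include the local products of \cite{BHLT23}, with arbitrary rational admissible polarizations, and also arbitrary ample line bundles on abelian varieties.

\begin{theorem}[see Theorem \ref{thm:unique}]\label{thm:A}
Consider admissible data with three line bundles.
\begin{enumerate}
\item If the factors of $N$ are scalar-flat, then $\tp$ contains exactly one CSC ray. In particular, this holds for any three ample line bundles on an abelian variety.
\item The same is true if the factors have nonpositive scalar curvature and the total transverse scalar curvature is nonnegative on $\tp$.
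\end{enumerate}
\end{theorem}

Over a base with factors of arbitrary signs, a CSC ray exists once the three bundles are replaced by a high common power (Corollary \ref{cor:powers}). Our second result shows that existence can fail both over a positive base and in higher rank.

\begin{theorem}\label{thm:B}
Let $r_1,r_2,r_3$ be positive integers, and let $Z$ be either
\begin{enumerate}
\item a K\"ahler--Einstein Fano manifold with finite automorphism group, or
\item a projective manifold with $c_1(Z)=0$, in which case we assume $(r_1,r_2,r_3)\ne(1,1,1)$.
\end{enumerate}
For all large $\mathsf n$ there are ample line bundles $\mathcal L_1,\mathcal L_2,\mathcal L_3$ on $Z^{\mathsf n}$, each an exterior product of powers of one polarization of $Z$, such that the Sasaki--Reeb cone of
$$S\bigl((\mathcal L_1^*)^{\oplus r_1}\oplus(\mathcal L_2^*)^{\oplus r_2}\oplus(\mathcal L_3^*)^{\oplus r_3}\bigr)$$
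contains no CSC ray.
\end{theorem}

Splitting the summands further gives counterexamples for every longer list of ranks. So the question whether a CSC ray always exists has the following answer, for every list of ranks.

\begin{center}
\begin{tabular}{|l|c|c|}\hline
summands & scalar-flat base & positive base\\ \hline
two, of any ranks & yes \cite{BHLT23} & yes \cite{BHLT23}\\ \hline
three line bundles & yes & no\\ \hline
three or more, of total rank $\ge4$ & no & no\\ \hline
\end{tabular}
\end{center}
\smallskip

Earlier work of Boyer and T{\o}nnesen-Friedman \cite{BT21,BT23} obtains extremal and CSC metrics on fiber joins through the two-summand construction. In higher rank the Gorenstein case is covered by \cite{AJL23}, and Delcroix and Jubert \cite{DJ22} give a sufficient condition for stability of toric fibrations in the spirit of \cite{ZZ08}. The examples without CSC rays in \cite{BHLT23,BT26} use negatively curved factors.

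The new step in Theorem \ref{thm:A} is a stability inequality for weighted triangles, Proposition \ref{prop:tri}. Following Donaldson \cite{Don02}, we reduce to convex functions with a single crease. A crease with zero Futaki invariant would cut a semistable corner off the triangle. Testing this corner against the radial logarithmic derivative of the Duistermaat--Heckman polynomial shows that a slightly smaller corner destabilizes. The metric is then supplied by the work of Jubert \cite{Jub23} and Jubert--Pan \cite{JP26}.

For Theorem \ref{thm:B} we add many factors to the base, so that the Sasaki weights converge to exponential ones. A related limit appears in \cite{ALP26}. In the limit, semistability selects a unique minimizer, by an idea of Inoue \cite{Ino23}. We construct a family in which the minimizer is forced to jump.

\begin{remark}
Theorem \ref{thm:A} does not treat arbitrary ample line bundles on an irreducible Calabi--Yau manifold of higher Picard rank. We do not estimate the least $\mathsf n$ in Theorem \ref{thm:B}.
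\end{remark}

\section{Sasaki geometry of split projective bundles}

\subsection{Brief review of the weighted formulation}\label{ss:review}
Let $X$ be a compact complex manifold of dimension $m$ with a K\"ahler class $\Omega$. Let a torus $T$ act by Hamiltonian isometries, with generators $K_i$ and moment map $x:X\to\Delta$. For an invariant K\"ahler metric $(g,\omega)$ in $\Omega$ put $H_{ij}=g(K_i,K_j)$. For $v\in C^\infty(\Delta)$, Lahdili's weighted scalar curvature is
$$\Scal_v(g)=v(x)\Scal(g)+2d^*d\,v(x)+\sum v_{,ij}(x)H_{ij}.$$

If $\Omega/2\pi$ is rational, let $M$ be the Boothby--Wang manifold of a multiple of $\Omega$. The Reeb fields in the Lie algebra of the lifted torus correspond to the positive affine functions $\xi$ on $\Delta$. As in \cite{BHLT23}, we call $\xi$ \emph{CSC} if its invariant isotopy class contains a CSC Sasaki metric. We use three known results.

\begin{enumerate}
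\item[(R1)] \cite{AC21,ACL21} The field $\xi$ is CSC if and only if $\Omega$ contains an invariant K\"ahler metric for which $\Scal_{\xi^{-m-1}}(g)$ is a constant multiple of $\xi^{-m-2}$.
\item[(R2)] \cite[Lemma 2]{Lah19} The integrals $\int_X\Scal_v(g)\,\omega^m$ and $\int_Xv(x)\,\omega^m$ do not depend on the invariant metric in $\Omega$.
\item[(R3)] Let $\Delta$ be the standard $k$-simplex, with lattice measures $dx$ on $\Delta$ and $d\sigma$ on $\partial\Delta$, and let $v,w\in C^\infty(\Delta)$ be positive. Suppose that $f\mapsto\int_{\partial\Delta}fv\,d\sigma-\int_\Delta fw\,dx$ is \emph{uniformly stable}. This means that it vanishes on affine functions and that, for some interior point $b$ and some $\delta>0$, it is at least $\delta\int_{\partial\Delta}f\,d\sigma$ on all continuous convex $f\ge f(b)=0$. Then $\mathbb{CP}^k$ has a toric K\"ahler metric with moment image $\Delta$ such that $-\sum(vH_{ij})_{,ij}=2w$.
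\end{enumerate}
In (R3), uniform stability implies coercivity of the weighted Mabuchi energy by \cite[\S7]{Jub23}; see also \cite[\S5]{DJL25}. Coercivity implies existence, for arbitrary positive weights, by \cite[Theorem B]{JP26}.

\subsection{Admissible data}
\begin{definition}\label{def:adm}
Let $N$ be a compact complex manifold of dimension $n\ge1$. Let $L_0,\dots,L_k$ be line bundles on $N$, and let $\omega_0,\dots,\omega_k$ be K\"ahler forms with $[\omega_i]=2\pi c_1(L_i)+\alpha$, where $\alpha$ does not depend on $i$. These data are {\bf admissible} if the universal cover of $N$ is $\mathbb C^{n_0}\times\prod_aN_a$ and there
$$\omega_i=\omega_i^{\rm flat}+\sum_a\ell_{ai}\,\omega^a,\qquad \ell_{ai}>0.$$
Here $\omega_i^{\rm flat}$ is any constant K\"ahler form on $\mathbb C^{n_0}$, and $(N_a,\omega^a)$ is a K\"ahler manifold of dimension $d_a$ with constant scalar curvature $2d_as_a$.
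\end{definition}

Let $X=\mathbb P(L_0^*\oplus\dots\oplus L_k^*)$ be the bundle of lines. Put $m=n+k$ and $\Omega=2\pi c_1(\mathcal O(1))+\alpha$, and let $T$ be the fibrewise torus. Whenever we speak of $M$ we assume that $\alpha/2\pi$ is rational. For $\alpha=0$ we recover the sphere bundle of the introduction.

The moment image is $\Delta=\{y\in\mathbb R^{k+1}_{\ge0}:\sum y_i=1\}$, and $\tp$ consists of the linear forms $\xi=\sum\xi_iy_i$ with all $\xi_i>0$. Put $\omega_y=\sum y_i\omega_i$ and $\ell_a(y)=\sum_i\ell_{ai}y_i$. Then $\omega_y^n$ is $P(y)$ times a fixed volume form and $\Scal(\omega_y)=2q(y)$, where
$$P(y)=\det A(y),\qquad A(y)=\sum y_iA_i,\qquad q(y)=\sum_a\frac{d_as_a}{\ell_a(y)}.$$
The $A_i$ are positive definite Hermitian $n\times n$ matrices, with one block given by $\omega_i^{\rm flat}$ and with scalar blocks $\ell_{ai}$ of size $d_a$.

We recall the generalized Calabi construction \cite{ACGT04,AJL23}. Write $X$ as the $\mathbb{CP}^k$-bundle associated with a principal $T$-bundle whose connection satisfies $d\theta_i=\omega_i-\omega_0$. Use $x_i=y_i$, $1\le i\le k$, as coordinates on $\Delta$. A toric K\"ahler metric on the fibre, together with $\omega_x$ on the horizontal spaces, defines a K\"ahler metric $g$ in $\Omega$. On the open set where $T$ acts freely its K\"ahler form is $\omega_x+\sum dx_i\wedge\theta_i$, and $H^{-1}$ is the Hessian of a function of $x$.

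The Ricci form of $g$ is $\rho_N-\frac12dd^c\log(P\det H)$, where $\rho_N$ is the common Ricci form of the $\omega_x$. For functions of $x$ we have $d^*d\varphi=-P^{-1}\sum(PH_{ij}\varphi_{,j})_{,i}$. Since $H^{-1}$ is a Hessian, $\sum_jH_{ij}(\log\det H)_{,j}=\sum_jH_{ij,j}$. Hence $\Scal(g)=2q-P^{-1}\sum(PH_{ij})_{,ij}$, and therefore
\begin{equation}\label{eq:scal}
\Scal_v(g)=2qv-P^{-1}\sum(vPH_{ij})_{,ij}.
\end{equation}
Define measures on $\Delta$ by
$$\nu=P\,dx,\qquad \mu=P\,d\sigma+qP\,dx.$$
Integrating \eqref{eq:scal} by parts with the toric boundary conditions \cite{Don02} gives, for a constant $C>0$,
\begin{equation}\label{eq:int}
\int_X\Scal_v(g)\,\omega^m=2C\int v\,d\mu,\qquad\int_Xv\,\omega^m=C\int v\,d\nu .
\end{equation}

\subsection{The Futaki and Einstein--Hilbert functionals}
For $\xi\in\tp$ set
$$S(\xi)=\int\xi^{-m}d\mu,\quad V(\xi)=\int\xi^{-m-1}d\nu,\quad\lambda=\frac SV,\quad\EH=\frac{S}{V^{m/(m+1)}}.$$
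Up to positive constants, $S$ is the total transverse scalar curvature, $V$ is the volume and $\EH$ is the Einstein--Hilbert functional. The Futaki functional is
$$\F_\xi(f)=\int f\xi^{-m-1}d\mu-\lambda\int f\xi^{-m-2}d\nu .$$
For affine $h$ we have $d\EH_\xi(h)=-mV^{-m/(m+1)}\F_\xi(h)$. So $\xi$ is critical exactly when $\F_\xi$ vanishes on affine functions. We also put
$$w_\xi=\frac\lambda\xi-q,$$
which is homogeneous of degree $-1$ in $y$.

\begin{lemma}\label{lem:dict}
If $\xi$ is CSC, then $\F_\xi(f)\ge0$ for every continuous convex $f$; in particular $\xi$ is critical. If $w_\xi>0$ on $\Delta$ and $\F_\xi$ is uniformly stable, then $\xi$ is CSC.
\end{lemma}

\begin{proof}
Let $v=\xi^{-m-1}$. For any invariant metric and any smooth $f$, integration by parts gives
$$\int_X\bigl(\Scal_{fv}(g)-f\Scal_v(g)\bigr)\omega^m=\int_Xv\sum f_{,ij}H_{ij}\,\omega^m .$$
Suppose $\Scal_v(g)=2c\,\xi^{-m-2}$. By (R2) and \eqref{eq:int}, the choice $f=\xi$ gives $c=\lambda$, and the left side is then $2C\F_\xi(f)$. The right side is nonnegative for convex $f$. Continuous convex functions are handled by approximation.

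For the second assertion apply (R3) to the weights $Pv$ and $Pvw_\xi$. By \eqref{eq:scal} the resulting metric on $X$ has $\Scal_v(g)=2\lambda\xi^{-m-2}$, and (R1) applies.
\end{proof}

\begin{remark}\label{rem:section}
Extend $f$ to $\mathbb R^{k+1}_{\ge0}$ by homogeneity of degree one. The integrands in $S$, $V$ and $\F_\xi$ have degree $-k-1$ on this cone and degree $-k$ on its facets. So the integrals may be computed on any section $\{\sum a_iy_i=1\}$ with $a_i>0$. In the coordinates $x_i=a_iy_i$ such a section is again the standard simplex. Up to a common constant factor, $dx$ is unchanged and $d\sigma$ is multiplied by $a_i$ on the facet $x_i=0$. Convex functions, affine functions and uniform stability do not depend on the section.
\end{remark}

The divergence theorem gives two formulas that we use repeatedly. If $h$ is affine and $\varphi$ is positive and monotone, then
\begin{equation}\label{eq:div}
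|\nabla h|\int_\Delta|\varphi'(h)|\,dx=\Bigl|\int_\Delta\nabla\varphi(h)\,dx\Bigr|\le C\int_{\partial\Delta}\varphi(h)\,d\sigma .
\end{equation}
On the standard simplex with $r$ vertices and centre $b$, every smooth convex $f$ satisfies
\begin{equation}\label{eq:FS}
\int_{\partial\Delta}f\,d\sigma-r(r-1)\int_\Delta f\,dx=r\int_\Delta(x-b)\cdot\nabla f\,dx\ge r\int_\Delta(f-f(b))\,dx\ge0 .
\end{equation}

From \eqref{eq:div} with $\varphi(\xi)=\xi^{-m}$ and H\"older's inequality we get
\begin{equation}\label{eq:proper}
\EH(\xi)\ge c\,|\nabla\xi|\,V(\xi)^{1/(m+1)}-C\max_\Delta|q|,
\end{equation}
where $c,C>0$ do not depend on $q$. If $\max_\Delta\xi=1$ and $\min_\Delta\xi\to0$, then $|\nabla\xi|$ stays away from zero and $V\to\infty$. So $\EH$ is proper and bounded below on the open simplex of rays, as is known in general from \cite{BHL18}.

\section{Existence and non-existence}

\subsection{Sufficient conditions for CSC metrics with three summands}
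Throughout this subsection $k=2$.

\begin{theorem}\label{thm:crit}
Let $\xi$ be a critical point of $\EH$. If $\partial w_\xi/\partial y_i<0$ on $\Delta$ for $i=0,1,2$, then $\xi$ is CSC.
\end{theorem}

The proof rests on the following inequality.

\begin{proposition}\label{prop:tri}
Let $\Delta$ be a triangle with vertices $O_i$ and opposite edges $F_i$, and put $R_i=(x-O_i)\cdot\nabla$. Let $P>0$ and $w$ be smooth functions on $\Delta$ such that, for each $i$,
\begin{enumerate}
\item[(a)] $R_i\log P$ is concave;
\item[(b)] $w+R_iw>0$.
\end{enumerate}
Suppose that $a_0,a_1,a_2$ are real numbers for which
$$\F(f)=\sum_ia_i\int_{F_i}fP\,ds-\int_\Delta fwP\,dx$$
vanishes on affine functions. Then $\F(f)\ge0$ for all continuous convex $f$.
\end{proposition}

\begin{proof}
Averaging (b) with the barycentric coordinates of $x$ as weights shows that $w>0$. The barycentres of $P\,ds$ on the three edges are not collinear. Hence for any $(P,w)$ there is exactly one choice of $(a_0,a_1,a_2)$ for which $\F$ vanishes on affine functions, and it depends continuously on $(P,w)$.

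\emph{Step 1. It suffices to test the functions $\ell_+=\max(\ell,0)$ with $\ell$ affine.}
Let $f$ be continuous and convex. Choose a finite subset of $\partial\Delta$ containing the vertices, and let $\tilde f$ be the largest convex function that is at most $f$ on this set. Then $\tilde f\ge f$, and $\tilde f$ interpolates $f$ linearly along $\partial\Delta$.

The domains of linearity of $\tilde f$ are polygons with vertices on $\partial\Delta$, so they are separated by chords that do not cross. Thus $\tilde f$ is an affine function plus a sum of functions $\ell_+$. Since $w>0$, we have $\F(f)\ge\F(\tilde f)-C\max_{\partial\Delta}|\tilde f-f|$. The last term tends to zero as the finite set is refined.

\smallskip
We now parametrize the functions $\ell_+$. Choose a vertex, say $O_0$, and affine coordinates centred there in which $\Delta=\{x_1,x_2\ge0,\ x_1+x_2\le1\}$. For $(\alpha,\beta)\in(0,1]^2$ put
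$$h=\frac{x_1}\alpha+\frac{x_2}\beta,\qquad K=\Delta\cap\{h\le1\},\qquad\Phi(\alpha,\beta)=\F\bigl((1-h)_+\bigr).$$
Up to affine functions and positive multiples, every non-affine $\ell_+$ equals $(1-h)_+$ for some choice of vertex and some $(\alpha,\beta)\neq(1,1)$. Absorbing constant Jacobians into the $a_i$ and into a positive overall factor, we find
\begin{multline}\label{eq:Phi}
\Phi=a_2\alpha\int_0^1(1-t)P(\alpha t,0)\,dt+a_1\beta\int_0^1(1-t)P(0,\beta t)\,dt\\
-\alpha\beta\int_\Delta(1-x_1-x_2)\,(wP)(\alpha x_1,\beta x_2)\,dx .
\end{multline}
So $\Phi$ is smooth on $[0,1]^2$. We also have $\Phi=\F((h-1)_+)$, whence near $(1,1)$
\begin{equation}\label{eq:corner}
\Phi=a_0\int_{F_0}\bigl((1-\alpha)x_1+(1-\beta)x_2\bigr)P\,ds+O\bigl((2-\alpha-\beta)^2\bigr).
\end{equation}

\emph{Step 2. If $\F\ge0$ on convex functions, then $a_0>0$ and $\Phi>0$ on $(0,1]^2\setminus\{(1,1)\}$.}
By \eqref{eq:corner}, $a_0\ge0$. Suppose the assertion fails. Then $\Phi(\alpha,\beta)=0$, where either $(\alpha,\beta)\ne(1,1)$, or $(\alpha,\beta)=(1,1)$ and $a_0=0$. In both cases the line $h=1$ is a null set for the signed measure defining $\F$. For continuous convex $f$, dominated convergence gives
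$$\F(f\one_K)=\lim_{\Lambda\to\infty}\Bigl[\F\bigl((\Lambda(1-h)+f)_+\bigr)-\Lambda\,\F\bigl((1-h)_+\bigr)\Bigr]\ge0 .$$
Taking $f=\pm1$ and, by (a), $f=-R_0\log P$, we obtain
\begin{equation}\label{eq:piece}
\F(\one_K)=0,\qquad\F(\one_KR_0\log P)\le0 .
\end{equation}

Consider $\varphi(t)=\F((t-h)_+)\ge0$ for $0<t\le1$. Its derivative is
$$\varphi'(t)=\F(\one_{tK})=t\sum_{i=1,2}a_i\int_{F_i\cap K}P(tx)\,ds-t^2\int_K(wP)(tx)\,dx .$$
Thus $\varphi$ is smooth on $(0,1]$ and $\varphi(1)=\varphi'(1)=0$. Differentiating once more and using \eqref{eq:piece} and (b),
$$\varphi''(1)=\F(\one_K)+\F(\one_KR_0\log P)-\int_K(w+R_0w)P\,dx<0 .$$
So $\varphi(t)<0$ for $t$ slightly less than $1$, a contradiction. The same argument applies at the other vertices.

\emph{Step 3. Continuity.}
For $0\le\epsilon\le1$ the pair $(P^\epsilon,\,1-\epsilon+\epsilon w)$ satisfies (a) and (b). Let $\F^\epsilon$ be the corresponding functional vanishing on affine functions. Let $J$ be the set of $\epsilon$ for which $\F^\epsilon\ge0$ on convex functions. It is closed, and $0\in J$ by \eqref{eq:FS}.

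If $\epsilon\in J$, then all $a_i$ are positive by Step 2. By Step 2 and \eqref{eq:Phi}, $\Phi$ is positive on $[0,1]^2$ except at $(0,0)$ and $(1,1)$. Both partial derivatives of $\Phi$ are positive at $(0,0)$ by \eqref{eq:Phi}, and both are negative at $(1,1)$ by \eqref{eq:corner}. For nearby values of $\epsilon$ the function $\Phi$ is $C^1$-close and still vanishes at these two corners. It is therefore nonnegative, for each of the three vertices. By Step 1, $J$ is open, and so $1\in J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
By Remark \ref{rem:section} we may work on the triangle $\Delta_\xi=\{y\ge0:\xi(y)=1\}$. There $\F_\xi$ has the form in Proposition \ref{prop:tri}, with $w=w_\xi$.

On functions homogeneous of degree $e$ we have $R_i=e-\xi_i^{-1}\partial/\partial y_i$. Hence
$$R_i\log P=n-\xi_i^{-1}\tr\bigl(A(y)^{-1}A_i\bigr).$$
This is concave because inversion is operator convex on positive matrices, so (a) holds. For any $w$ homogeneous of degree $-1$ we have $w+R_iw=-\xi_i^{-1}\partial w/\partial y_i$. So (b) says exactly that all partial derivatives of $w$ are negative. In particular $w_\xi>0$.

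Let $b$ be the barycentre of $P\,dx$ on $\Delta_\xi$, and put $\gamma(y)=\tr(A(y)^{-1}A(b))$. As in \cite{ZZ08}, we compare $\F_\xi$ with the functional
\begin{equation}\label{eq:G}
\G(f)=\int_{\Delta_\xi}\bigl((y-b)\cdot\nabla f\bigr)P\,dx=\sum_ic_i\int_{F_i}fP\,ds-\int_{\Delta_\xi}f\,(m-\gamma)P\,dx .
\end{equation}
The second equality is the divergence theorem, with constants $c_i>0$, and it defines $\G$ on all continuous functions. Since $\G$ vanishes on affine functions, $\F_\xi-\kappa\G$ again has the form in Proposition \ref{prop:tri}, now with
$$w^\kappa=\frac{\lambda-\kappa m}{\xi}-q+\kappa\gamma .$$
We conclude that
\begin{equation}\label{eq:kappa}
\F_\xi\ge\kappa\,\G\ \text{ on convex functions, whenever all }\ \partial w^\kappa/\partial y_i<0 .
\end{equation}
By hypothesis this applies to all small $\kappa>0$.

Let $f\ge f(b)=0$ be convex. The first expression in \eqref{eq:G} gives $\G(f)\ge\int fP\,dx$. The second gives $\G(f)\ge c\int_{\partial\Delta_\xi}f\,ds-C\int fP\,dx$. Together they show that $\G$ is uniformly stable. So is $\F_\xi$, and Lemma \ref{lem:dict} applies.
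\end{proof}

\begin{theorem}\label{thm:unique}
Assume that $s_a\le0$ for all $a$. Every critical point $\xi$ of $\EH$ with $S(\xi)\ge0$ is CSC, and its ray is a nondegenerate local minimum of $\EH$. If $S\ge0$ on $\tp$, which is automatic when all $s_a=0$, then $\tp$ contains exactly one CSC ray.
\end{theorem}

\begin{proof}
We have $\lambda\ge0$, and $-q$ is a nonnegative combination of the functions $1/\ell_a$. If $q=0$, then $\lambda>0$. So all partial derivatives of $w_\xi$ are negative, and $\xi$ is CSC by Theorem \ref{thm:crit}.

Next, $\partial\gamma/\partial y_i=-\tr(A^{-1}A_iA^{-1}A(b))<0$. For $\kappa=\lambda/m$ we have $w^\kappa=-q+\kappa\gamma$, whose partial derivatives are therefore negative. Hence \eqref{eq:kappa} holds for some $\kappa>\lambda/m$.

The linear forms $h$ with $h(b)=0$ form a complement to $\xi$. Along $\xi+th$, both $S$ and $V$ have zero derivative at $t=0$. With $I=\int_{\Delta_\xi}h^2P\,dx$, a direct differentiation gives
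$$\frac{d^2}{dt^2}\Big|_{t=0}\EH(\xi+th)=mV^{-m/(m+1)}\bigl((m+1)\F_\xi(h^2/\xi)-\lambda I\bigr).$$
By \eqref{eq:kappa}, $\F_\xi(h^2/\xi)\ge\kappa\,\G(h^2)=2\kappa I$. So the second derivative is positive for $h\ne0$.

Finally, suppose $S\ge0$ on $\tp$. On the open triangle of rays, $\EH$ is proper and bounded below, and all its critical points are nondegenerate minima. Their basins under the negative gradient flow are disjoint open sets covering the triangle. So there is exactly one critical ray. It is CSC, and by Lemma \ref{lem:dict} no other ray is.
\end{proof}

\begin{example}
Let $L_0,L_1,L_2$ be ample line bundles on an abelian variety, with their flat K\"ahler forms. Put $z_i=1/\xi_i$, and for a multi-index $I$ with $|I|=n$ let $L^I$ be the corresponding intersection number. Integrating $Pe^{-\xi}$ over the orthant and over its facets gives, up to positive constants,
$$V=z_0z_1z_2\sum_{|I|=n}L^Iz^I,\qquad S=\sum_{i=0}^2\frac{z_0z_1z_2}{z_i}\sum_{|I|=n,\ I_i=0}L^Iz^I .$$
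The unique CSC ray on the $S^5$-bundle $M$ is the only positive critical ray of $S^{n+3}/V^{n+2}$. In particular the ratios $\xi_i/\xi_j$ are algebraic numbers. The same formulas hold on a product of polarized K3 surfaces when the $L_i$ are exterior products of powers of the polarizations, and then $M$ is simply connected.
\end{example}

\begin{corollary}\label{cor:powers}
Take any admissible data with $k=2$, with no assumption on the signs of the $s_a$. For all large integers $t$, the data $(L_i^t,t\omega_i)$ have a CSC ray.
\end{corollary}

\begin{proof}
The rescaling multiplies $P$ by a constant, which we discard, and replaces $q$ by $q/t$. By \eqref{eq:proper} the minimizers of $\EH$, normalized by $\max_\Delta\xi=1$, stay in a compact subset of $\tp$. On that set $\lambda$ has a positive lower bound for large $t$. Hence $\lambda/\xi-q/t$ has negative partial derivatives for large $t$, and Theorem \ref{thm:crit} applies.
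\end{proof}

The construction of the weighted K\"ahler metric did not use the rationality of $\Omega$. Taking $\xi=\sum y_i$ gives the following.

\begin{corollary}
Take admissible data with $k=2$, all $s_a\le0$, and $c_1(X)\cdot\Omega^{m-1}\ge0$. Then $\Omega$ contains a CSC K\"ahler metric if and only if its Futaki invariant vanishes on the fibrewise torus.
\end{corollary}

\subsection{Sasaki--Reeb cones with no CSC Sasaki metrics}
We first consider exponential weights. Let $\Delta$ be the standard $k$-simplex and let $\nu=P\,dx$, with $P$ continuous and positive. Let $\mu$ be a finite measure on $\Delta$ that dominates a positive multiple of $d\sigma$. For an affine function $\tau$, taken modulo constants, put
$$\mathcal R(\tau)=\frac{\int e^{-\tau}d\mu}{\int e^{-\tau}d\nu}.$$
By \eqref{eq:div},
\begin{equation}\label{eq:Rproper}
\mathcal R(\tau)\ge c\,|\nabla\tau|
\end{equation}
for some $c>0$. Call $\tau$ \emph{semistable} if
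$$\mathcal M_\tau(f):=\int fe^{-\tau}d\mu-\mathcal R(\tau)\int fe^{-\tau}d\nu\ge0$$
for all continuous convex $f$. The next lemma is a variant of \cite[Theorem 3.13]{Ino23}.

\begin{lemma}\label{lem:inoue}
A semistable $\tau$ is the unique minimizer of $\mathcal R$.
\end{lemma}

\begin{proof}
For affine $h$, the number $\mathcal M_\tau(e^h)$ is a positive multiple of $\mathcal R(\tau-h)-\mathcal R(\tau)$. So $\tau$ is a minimizer. Suppose $\mathcal M_\tau(e^h)=0$ with $h$ nonconstant. For each real $t$, the function $e^h-\epsilon e^{th}$ is convex on $\Delta$ when $\epsilon>0$ is small. Hence $\mathcal M_\tau(e^{th})\le0$, that is, $\mathcal R(\tau-th)\le\mathcal R(\tau)$ for all $t$. This contradicts \eqref{eq:Rproper}.
\end{proof}

Divide the $k+1$ coordinates into groups $I_1,I_2,I_3$ of sizes $r_1,r_2,r_3$. Put $u_l=\sum_{i\in I_l}x_i$ and $u=u_1+u_2$. For integers $p,d\ge1$, $j\ge0$ and real numbers $a,c>0$ define
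\begin{equation}\label{eq:model}
\begin{gathered}
P=\bigl[(u_3+cu+cu_1)(u_3+cu+cu_2)(2u+u_3)^d(au+u_3)^j\bigr]^p,\\
\nu=P\,dx,\qquad\mu=P\,d\sigma_a+\frac{jpa}{au+u_3}\,\nu .
\end{gathered}
\end{equation}
Here $d\sigma_a$ is $d\sigma$ multiplied by $a$ on the facets $x_i=0$ with $i\in I_3$.

\begin{lemma}\label{lem:model}
Fix $p$. Assume either that $j=(k+1)^2$, or that $j=0$ and $r_3\ge2$. Then there are positive rational numbers $a,c$ and an integer $d\ge1$ such that no affine function is semistable for \eqref{eq:model}.
\end{lemma}

This lemma is proved in the appendix.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $p=\dim Z$ and $k+1=r_1+r_2+r_3$. In case (1), polarize $Z$ by $B=K_Z^{-1}$, use its K\"ahler--Einstein form, and take $j=(k+1)^2$. In case (2), use any polarization $B$ with its Ricci-flat form, take $j=0$, and reorder so that $r_3\ge2$. Choose $a,c,d$ as in Lemma \ref{lem:model}.

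\emph{The bundles.}
Put $x_i=y_i$ for $i\in I_1\cup I_2$ and $x_i=ay_i$ for $i\in I_3$. Let $D\ge1$, and let $e$ be $D^2$ times the product of the denominators of $a$ and $c$. Consider the following list of $\mathsf n=2+d+D+j$ linear forms $\ell_b(y)$:
\begin{itemize}
\item $e(u_3+cu+cu_1)$ and $e(u_3+cu+cu_2)$;
\item $d$ copies of $e(2u+u_3)$;
\item $D$ copies of $e(u+u_3)$;
\item $j$ copies of $u+u_3/a=\sum y_i$.
\end{itemize}
Their coefficients $\ell_{bi}$ are positive integers, and they depend on $i$ only through its group. So the bundles $L_i=\boxtimes_bB^{\ell_{bi}}$ on $N=Z^{\mathsf n}$ are ample, and $L_i=\mathcal L_l$ is the same for all $i\in I_l$. They form admissible data with $\alpha=0$ and $m=p\mathsf n+k$.

We compute on the section $\sum x_i=u+u_3=1$. By Remark \ref{rem:section}, up to a common constant factor the measures entering $\F_\xi$ are $\nu$ and
$$\mu_D=\mu+q_D\,\nu,$$
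with $\mu,\nu$ as in \eqref{eq:model}. In case (2), $q_D=0$. In case (1), $q_D$ is the sum of $p/\ell_b$ over the first $2+d+D$ forms. In both cases $0\le q_D\le C/D$.

\emph{No ray in $\tp$ is CSC for large $D$.}
Suppose instead that there is a CSC field $\xi$ for a sequence $D\to\infty$. Normalize it by $\min\xi=1$ on our section, and write $\xi=1+\tau_D/m$. Inequality \eqref{eq:div} with $\varphi(\xi)=\xi^{-m}$ gives $\lambda\ge c_1|\nabla\tau_D|$, with $c_1>0$ independent of $D$. Lemma \ref{lem:dict}, applied to the convex function $\xi^{m+1}$, gives
$$\mu_D(\Delta)\ge\lambda\int\xi^{-1}d\nu\ge\frac{c_1\,\nu(\Delta)\,|\nabla\tau_D|}{1+C|\nabla\tau_D|/m}.$$
The left side is bounded and $m\to\infty$, so $|\nabla\tau_D|$ is bounded.

Along a subsequence $\tau_D\to\tau$. Then $\xi^{-m}$, $\xi^{-m-1}$ and $\xi^{-m-2}$ converge uniformly to $e^{-\tau}$, and $\lambda\to\mathcal R(\tau)$. Hence $\F_\xi(f)\to\mathcal M_\tau(f)$ for every continuous $f$. By Lemma \ref{lem:dict}, $\tau$ is semistable. This contradicts Lemma \ref{lem:model}.

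\emph{The cone $\tp$ is the whole Sasaki--Reeb cone.}
Let $T'$ be a torus of automorphisms of $M$ containing the diagonal torus. It acts on $(X,\mathcal O(1))$. Being connected, it descends to $N$ by Blanchard's lemma, and it acts on $\pi_*\mathcal O(1)=\bigoplus L_i$. In particular its action on $N$ lifts to the ample bundle $\bigotimes L_i$, so it is generated by holomorphic vector fields with zeros.

In both cases $N$ has no nonzero such fields. So $T'$ acts by automorphisms of $\bigoplus L_i$ over the identity. These commute with the diagonal torus and are therefore diagonal. Hence the diagonal torus is maximal.
\end{proof}

\begin{example}
Taking $Z$ to be a smooth cubic surface gives simply connected $S^5$-bundles over positive K\"ahler--Einstein manifolds with no CSC ray. By Corollary \ref{cor:powers}, a CSC ray appears once the three line bundles are raised to a high power.

Taking $Z$ to be an elliptic curve and $(r_1,r_2,r_3)=(1,1,2)$ gives $S^7$-bundles over abelian varieties with no CSC ray. In this case raising the bundles to a common power only multiplies $\F_\xi$ by a positive constant, so no power has a CSC ray.
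\end{example}

\appendix
\section{A weighted simplex with no semistable exponent}

We prove Lemma \ref{lem:model}. We show that for suitable $c$ and $d$, the minimizer of $\mathcal R$ cannot depend continuously on $a$. Write
$$a=tc,\qquad z=\frac{cu}{1-u},\qquad r=r_1+r_2,\qquad\rho_0=r(r-1),\qquad\beta_0=r_3(r_3-1).$$

\subsection{Slicing the simplex}
Write $x=(u\theta,(1-u)\eta)$, where $\theta$ and $\eta$ lie in the standard simplices $\Delta'$ and $\Delta''$ with $r$ and $r_3$ vertices. Then $dx=u^{r-1}(1-u)^{r_3-1}du\,d\theta\,d\eta$. Put $\vartheta=u_1/u$, an affine function on $\Delta'$. On a level set of $u$, the polynomial $P$ is a constant multiple of
$$Q_z=\Bigl(1+\frac{z^2\,\vartheta(1-\vartheta)}{(1+z)(1+2z)}\Bigr)^p,$$
and an affine function $\tau$ restricts to $\tau'(\theta)+\tau''(\eta)$. Set
$$\rho(z,\tau')=\frac{\int_{\partial\Delta'}Q_ze^{-\tau'}d\sigma}{\int_{\Delta'}Q_ze^{-\tau'}d\theta},\qquad\beta(\tau'')=\frac{\int_{\partial\Delta''}e^{-\tau''}d\sigma}{\int_{\Delta''}e^{-\tau''}d\eta},$$
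with $\beta=0$ if $r_3=1$.

Push $e^{-\tau}\mu$ and $e^{-\tau}\nu$ forward by $u$. On $0<u<1$ the ratio of the two densities is
$$G_\tau(u)=\frac1u\Bigl(\rho(z,\tau')+\beta(\tau'')\,tz+jp\,\frac{tz}{1+tz}\Bigr).$$
It does not depend on $d$. If $r_3=1$, the first measure also has a positive atom at $u=1$. In all cases, $\mathcal R(\tau)$ is at least the mean of $G_\tau(u)$ with respect to $e^{-\tau}\nu$.

By \eqref{eq:FS} we have $\beta(\tau'')\ge\beta_0=\beta(0)$ and $\rho(0,\tau')\ge\rho_0=\rho(0,0)$. Since $1\le Q_z\le(1+z^2/4)^p$, it follows that $\rho(z,\tau')\ge\rho_0-C_0z^2$, where $C_0=p\rho_0/4$. Put
$$\psi(s)=\beta_0s+jp\,\frac s{1+s},\qquad\rho(z)=\rho(z,0).$$
By hypothesis $\psi$ is increasing, $\psi'(0)>0$ and $\sup\psi>\rho_0$. Using $1/u=1+c/z$, we have
\begin{equation}\label{eq:bounds}
G_\tau\ge(\rho_0-C_0z^2)_++\psi(tz),\qquad G_0=\Bigl(1+\frac cz\Bigr)\bigl(\rho(z)+\psi(tz)\bigr).
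\end{equation}
Moreover, the inequality \eqref{eq:FS} is strict for the convex function $-\vartheta(1-\vartheta)$. Expanding $Q_z$ in $z$ therefore shows that $\rho(z)<\rho_0$ for small $z>0$.

\subsection{Choice of constants}
Make the following choices, in order.
\begin{enumerate}
\item Take $z_1,t_0>0$ with $\rho(z_1)+\psi(t_0z_1)<\rho_0$.
\item Take $z_0>0$ with $\psi(t_0z)>C_0z^2$ on $(0,2z_0]$.
\item Take $t_1>t_0$ with $\psi(t_1z_0/2)>\rho_0$.
\item Take $\epsilon>0$ so small that $\rho(z_1)+\psi(t_0z_1)<\rho_0-\epsilon$, that $\psi(t_0z)-C_0z^2\ge2\epsilon$ on $[z_0/2,2z_0]$, and that $\psi(t_1z_0/2)\ge\rho_0+2\epsilon$.
\item Take $z_2>0$ with $\rho(z_2)+\psi(t_1z_2)<\rho_0+\epsilon$.
\end{enumerate}
Finally take a rational $c>0$ so small that, by \eqref{eq:bounds},
\begin{equation}\label{eq:upper}
\begin{aligned}
G_0&<\rho_0+\epsilon&&\text{at }z=z_2,\text{ for all }t\in[t_0,t_1],\\
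G_0&<\rho_0-\epsilon&&\text{at }z=z_1,\text{ for }t=t_0 .
\end{aligned}
\end{equation}
For every $\tau$ and every $t\in[t_0,t_1]$, \eqref{eq:bounds} gives $G_\tau\ge0$ and
\begin{equation}\label{eq:lower}
\begin{aligned}
G_\tau&\ge\rho_0+2\epsilon&&\text{if }z_0/2\le z\le2z_0,\\
G_\tau&\ge\rho_0&&\text{if }z\le2z_0,\\
G_\tau&\ge\rho_0+2\epsilon&&\text{if }z\ge z_0/2\text{ and }t=t_1 .
\end{aligned}
\end{equation}

\subsection{The minimizer jumps}
We now let $d\to\infty$. On $\Delta$ the only factor of $P$ that involves $d$ is $(1+u)^{dp}$. Fix $u_*\in(0,1)$ and take $\tau=dp\,u/(1+u_*)$. Then $G_\tau=G_0$, and $e^{-\tau}(1+u)^{dp}$ is the $dp$-th power of a function of $u$ with a strict maximum at $u_*$. By Laplace's method, $\mathcal R(\tau)\to G_0(u_*)$ uniformly in $t\in[t_0,t_1]$. So by \eqref{eq:upper}, for large $d$,
\begin{equation}\label{eq:min}
\min\mathcal R<\rho_0+\epsilon\ \text{ for all }t\in[t_0,t_1],\qquad\min\mathcal R<\rho_0-\epsilon\ \text{ for }t=t_0 .
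\end{equation}

For an arbitrary $\tau$, the function $e^{-\tau}P/(1+u)^{dp}$ is log-concave on $\Delta$. By Pr\'ekopa's theorem, the law of $u$ under the normalized measure $e^{-\tau}\nu$ has a density $e^{-W}$ with $W''\ge dp/4$. Its variance is therefore at most $4/(dp)$ \cite{BL76}, uniformly in $\tau$ and $t$.

Let $\bar u$ be the mean of this law, and let $u_0$ be the value of $u$ at which $z=z_0$. Chebyshev's inequality and \eqref{eq:lower} give the following, with errors uniform in $\tau$ and $t$ as $d\to\infty$:
\begin{itemize}
\item if $\bar u=u_0$, then $\mathcal R(\tau)\ge\rho_0+2\epsilon-o(1)$;
\item if $\bar u\le u_0$, then $\mathcal R(\tau)\ge\rho_0-o(1)$;
\item if $\bar u\ge u_0$ and $t=t_1$, then $\mathcal R(\tau)\ge\rho_0+2\epsilon-o(1)$.
\end{itemize}
Fix a large $d$ and compare with \eqref{eq:min}. No minimizer of $\mathcal R$ has $\bar u=u_0$. Every minimizer has $\bar u>u_0$ when $t=t_0$, and every minimizer has $\bar u<u_0$ when $t=t_1$.

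Let $\Sigma$ be the set of pairs $(t,\tau)$ with $t\in[t_0,t_1]$ and $\tau$ semistable. It is closed. It is bounded by \eqref{eq:Rproper}, since $\mathcal R(\tau)\le\mathcal R(0)$ on $\Sigma$. By Lemma \ref{lem:inoue} it projects injectively to $[t_0,t_1]$.

If this projection were onto, $\Sigma$ would be the graph of a continuous family of minimizers, and $\bar u$ would take the value $u_0$ along it. We have just excluded this. So the image is a proper closed subset of $[t_0,t_1]$. Any rational $t$ in its complement gives the required $a=tc$. \qed

\end{document}
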